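\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\def\Z{\mathbb Z}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\q{\mathfrak q}
\def\cc{\mathfrak c}
\def\E{\mathcal E}
\def\ord{\operatorname{ord}}
\def\Coker{\operatorname{Coker}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\GL{\operatorname{GL}}
\def\diag{\operatorname{diag}}
\def\ps{[\![t]\!]}
\def\ls{(\!(t)\!)}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Undecidability of degenerations]{The degeneration problem for Cohen-Macaulay modules is undecidable}
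\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that no algorithm decides whether one maximal Cohen-Macaulay module degenerates to another, even if the first module is fixed and the ring is $k[\![x,y,z,w]\!]/(x^2)$.
Indeed, every recursively enumerable set occurs as the set of exponents in a family of degenerations.
We obtain the same conclusion over large classes of rings, some of dimension one.
Over reduced curve singularities, in contrast, we describe all degenerations of Cohen-Macaulay modules by orbit closures in Grassmannians.
\end{abstract}
\maketitle

\section{Introduction}

A degeneration of a finite dimensional module is a module lying in the closure of its orbit.
Riedtmann \cite{R86} and Zwara \cite{Z00} translated this into the existence of a short exact sequence, and Yoshino \cite{Y04} showed that such sequences govern a notion of degeneration for all finitely generated modules.
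A main problem since then has been to say which (maximal) Cohen-Macaulay modules degenerate to which.
Simple singularities of type $(A_n)$ are studied in \cite{HY13,H15}.
Hiramatsu, Takahashi and Yoshino \cite{HTY} found necessary conditions in terms of matrix representations, and applied them to indecomposable modules over $(A_\infty)$-singularities.
Over $k[\![x,y]\!]/(x^2)$ their answer is arithmetic: the ring degenerates to its ideal $(x,y^b)$ exactly when $b$ is even.

For finite dimensional modules over an algebraically closed field the problem always has an answer in principle.
Even over a wild algebra, degeneration is a constructible relation, and elimination theory decides it.
Our first aim is to show that both facts fail in positive dimension.
Once two variables are adjoined to the ring above, the even numbers can be replaced by any recursively enumerable set.

\begin{theorem}\label{a}
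Let $k$ be a field, $R=k[\![x,y,z,w]\!]/(x^2)$, and $W$ a recursively enumerable set of positive integers.
For $c\in k[\![y]\!]$ put
$$
N_{r,m}(c)=(x,z^r+cw^r)R\oplus(R/xR)^{m}.
$$
\begin{enumerate}[\rm(1)]
\item
There are integers $r,m$ and a Cohen-Macaulay $R$-module $M$ such that $M$ degenerates to $N_{r,m}(y^b)$, where $b\ge1$, if and only if $b\in W$.
\item
If $k$ has characteristic zero, there are also $r,m,M$ such that $M$ degenerates to $N_{r,m}(c)$, where $c\in k$, if and only if $c=2^b$ for some $b\in W$.
\end{enumerate}
In both cases $M$ is presented by a matrix over $\Z[x,y,z,w]$.
\end{theorem}

\noindent
Taking a nonrecursive $W$ in (1), we see that degeneration is undecidable.
By (2), the degenerations of a module within an algebraic family need not form a constructible set.
For algebraically closed $k$, statement (1) is optimal: no other sets $W$ can occur (Remark \ref{re}).

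The phenomenon is not peculiar to this ring.
We call a class of finitely generated $R$-modules {\em universal} if, for every recursively enumerable set $W$ of positive integers, there are $y\in R$ and matrices $\Phi,\Psi_0,\Psi_1$ over $R$ such that for all $b\ge1$ the modules
$$
M=\Coker\Phi,\qquad N_b=\Coker(\Psi_0+y^b\Psi_1)
$$
belong to the class, and $M$ degenerates to $N_b$ if and only if $b\in W$.

\begin{theorem}\label{b}
The following classes are universal.
\begin{enumerate}[\rm(1)]
\item
The Cohen-Macaulay modules over any complete equicharacteristic Cohen-Macaulay local ring with algebraically closed residue field whose singular locus has dimension at least three.
\item
The Cohen-Macaulay modules over any one-dimensional Cohen-Macaulay local ring whose total quotient ring has an ideal needing at least three generators.
\item
The finitely generated modules over any commutative noetherian ring of dimension at least three.
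\end{enumerate}
\end{theorem}

\noindent
For instance, (1) applies to many normal domains, (2) to $k[\![x_1,x_2,y]\!]/(x_1^3,x_2^3)$, and (3) to $k[\![x,y,z]\!]$.
Reduced hypersurfaces of dimension two appear in Example \ref{surface}.

Our second aim is to show that nilpotent elements are essential in dimension one.
The following is stated precisely as Theorem \ref{curve} and Remark \ref{effective}.

\begin{theorem}\label{c}
Let $R$ be a reduced complete curve singularity over an algebraically closed field.
The Cohen-Macaulay degenerations of a Cohen-Macaulay $R$-module are the modules represented in one explicit orbit closure in a finite dimensional Grassmannian.
In particular, degeneration is decided by elimination theory.
\end{theorem}

The proofs of Theorems \ref{a} and \ref{b} pass through polynomial equations that are to be solved modulo $t$ by Laurent series in $t$.
Over a field this is the approximate polynomial satisfiability problem of Guo, Saxena and Sinhababu \cite{GSS}, which is decidable.
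We show that over a discrete valuation ring it encodes Hilbert's tenth problem.
The idea of using a Pell equation over a ring of functions is due to Denef \cite{D78}; it was applied to non-archimedean entire functions in \cite{LP95,GP}.
In our argument the Pell equation itself depends on an unknown, and products of integers are read off from the orders of values at points.
This makes the argument stable under errors and independent of the characteristic.

The paper is arranged as follows.
Section \ref{mr} expresses degenerations by matrices of Laurent series.
Section \ref{approx} treats approximate equations.
Theorems \ref{a} and \ref{b}(1) are proved in Section \ref{cm}, and the rest of Theorem \ref{b} in Section \ref{construction}.
Section \ref{reduced} deals with reduced curves.

\section{Matrix representations over Laurent series}\label{mr}

All base rings are commutative and noetherian.
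For a module $M$ we put $M\ls=M\ps[1/t]$.
For series, or matrices of series, $a\approx b$ means that $a-b$ involves only positive powers of $t$.
We write $\ord$ for the order in $t$.

\begin{definition}
Let $M,N$ be finitely generated $R$-modules.
We say that {\em $M$ degenerates to $N$} if there is an exact sequence of finitely generated $R$-modules
\begin{equation}\label{rz}
0\to Z\xrightarrow{\sm{\varphi\\ \psi}}M\oplus Z\to N\to0
\end{equation}
with $\psi$ nilpotent.
For algebras over a field this agrees with the definition by flat families used in \cite{HTY}, by \cite[Theorem 2.2]{Y04}.

A {\em family from $M$ to $N$} is a finitely generated $R\ps$-module $Q$ such that $t$ is $Q$-regular, $Q/tQ\cong N$ and $Q[1/t]\cong M\ls$.
We often regard $Q$ as a submodule of $M\ls$.
\end{definition}

\begin{remark}\label{reg}
(1) If a map $X\ps\to Y\ps$ is injective modulo $t$, then $t$ is regular on its cokernel.\\
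(2) For a family $Q$ from $M$ to $N$, the module $M\ls/Q$ is a union of iterated extensions of copies of $N$.
Hence every $N$-regular element of $R$ is regular on it.
\end{remark}

The first assertion below is a variant of Yoshino's theorem, with the same proof.

\begin{lemma}\label{family}
\begin{enumerate}[\rm(1)]
\item
$M$ degenerates to $N$ if and only if there is a family from $M$ to $N$.
\item
If $Q$ is a family from $M$ to $M$, then every isomorphism $M\to Q/tQ$ lifts to an isomorphism $M\ps\to Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given \eqref{rz}, the cokernel of $\sm{\varphi\\ \psi+t}:Z\ps\to(M\oplus Z)\ps$ is a family, because $\psi+t$ is bijective on $Z\ls$.
Conversely, let $Q$ be a family.
We may assume $M\ps\subseteq Q\subseteq M\ls$.
Then $Z=Q\cap t^{-1}M[t^{-1}]$ is finitely generated over $R$, and $Q=Z\oplus M\ps$.
The sequence
$$
0\to Z\xrightarrow{t}M\oplus Z\to Q/tQ\to0
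$$
is exact, and the induced endomorphism of $Z$ is nilpotent.

(2) By Miyata's theorem \cite{M67}, a short exact sequence of finitely generated modules splits whenever its middle term is isomorphic to the direct sum of its end terms.
So the sequence above splits, and the given map lifts to $M\to M\oplus Z\subseteq Q$.
Its extension $M\ps\to Q$ is bijective modulo $t$, hence bijective.
\end{proof}

We obtain the following version of \cite[Corollary 2.7]{HTY}.

\begin{corollary}\label{conj}
Let $R$ be module-finite over a local ring $S$.
Let $M,N$ be $R$-modules that are $S$-free of rank $n$, with matrix representations $\mu,\nu:R\to S^{n\times n}$.
Then $M$ degenerates to $N$ if and only if $g\mu g^{-1}\approx\nu$ for some $g\in\GL_n(S\ls)$.
\end{corollary}

\begin{proof}
A basis of $N$ lifts to an $S\ps$-basis of any family from $M$ to $N$.
Now use Lemma \ref{family}(1).
\end{proof}

For arbitrary modules we need a necessary condition in terms of presentations.

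\begin{proposition}\label{lead}
Let $\pi:R\to D$ be a ring homomorphism and $I\subseteq\ker\pi$ an ideal.
Let $\Phi,\Psi$ be $n\times n$ matrices with entries in $I$ such that $\Coker\Phi$ degenerates to $\Coker\Psi$.
Then there are $G,H\in D\ls^{n\times n}$ such that
$$
G\,\lambda(\Phi)\,H\approx\lambda(\Psi)\quad\text{for every $R$-linear map }\lambda:I\to D.
$$
\end{proposition}

\begin{proof}
Let $Q$ be a family from $\Coker\Phi$ to $\Coker\Psi$.
As $t$ is $Q$-regular and lies in the Jacobson radical of $R\ps$, the matrix $\Psi$ lifts to a presentation matrix $\Theta\approx\Psi$ of $Q$.
The module $(Q/IQ)[1/t]$ is free of rank $n$ over $(R/I)\ls$, so the entries of $\Theta$ lie in $I\ls$.
Lifting the isomorphism $Q[1/t]\cong(\Coker\Phi)\ls$ and its inverse, we find matrices $g,g',h,s$ over $R\ls$ with $g'\Theta=\Phi h$ and $gg'=1+\Theta s$.
Thus $g\Phi h=\Theta+\Theta s\Theta$.
Apply $\lambda$ to all coefficients.
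It kills $I^2$, so $\pi(g)\lambda(\Phi)\pi(h)=\lambda(\Theta)\approx\lambda(\Psi)$.
\end{proof}

\section{Approximate solutions of polynomial equations}\label{approx}

\begin{definition}
A {\em system} is a finite list $F=(F_0,\dots,F_q)$ of polynomials with coefficients in $\Z[y]$.
For a $\Z[y]$-algebra $S$, let $\Sigma_F(S)$ be the set of $c\in S$ for which there is a tuple $\zeta$ of elements of $S\ls$ with
$$
F_0(\zeta)\approx c,\qquad F_l(\zeta)\approx0\quad(1\le l\le q).
$$
\end{definition}

A homomorphism $S\to S'$ of $\Z[y]$-algebras maps $\Sigma_F(S)$ into $\Sigma_F(S')$.

\begin{theorem}\label{arith}
Let $W$ be a recursively enumerable set of positive integers.
\begin{enumerate}[\rm(1)]
\item
For each $j\ge1$ there is a system $F$ with the following two properties.
If $b\in W$, then $y^b\in\Sigma_F(\Z[y])$.
If $D$ is a discrete valuation ring with normalized valuation $v$, if $y\in D$ satisfies $1\le v(y)\le j$, and if $y^b\in\Sigma_F(D)$, then $b\in W$.
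\item
There is a system $F'$ such that $k\cap\Sigma_{F'}(k[\![y]\!])=\{2^b\mid b\in W\}$ for every field $k$ of characteristic zero.
\end{enumerate}
\end{theorem}

We first set up notation.
Let $D,v,y$ be as in (1), and put $O=D\ps$ and $L=D\ls$.
The units of $L$ are the elements $t^mu$ with $m\in\Z$ and $u\in O^\times$.
Fix $\epsilon\in L^\times$ of order $e>0$, and put
$$
h(X)=X^2-yX+\epsilon,\qquad B=O[X]/(h).
$$
The ring $B$ is local and has the same residue field as $D$.
The class $p$ of $X$ is a unit of $B[1/t]$, since $p(y-p)=\epsilon$.

Let $a\in L^\times$ satisfy $0<\ord a<e$.
Then $f=-h(a)/a=y-a-\epsilon/a$ belongs to $O$, and $f\approx y$.
So $t,f$ is a regular sequence in the local ring $O$, and $t$ is a regular nonunit of the local ring $O_a=O/(f)$.
The substitution $p\mapsto a$ defines a local homomorphism $B\to O_a$.

\begin{lemma}\label{unit}
For each unit $\xi=A+A'p$ of $B[1/t]$, where $A,A'\in L$, there are $m\in\Z$ and $n\in\frac1e\Z$ with the following properties.
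\begin{enumerate}[\rm(1)]
\item
$\xi^et^{-em}p^{-en}\in B^\times$. If $n$ is an integer, then $\xi t^{-m}p^{-n}\in B^\times$.
\item
If $m=0$ and $n\ge0$, then $A,A'\in O$ and $v(A(0)+yA'(0))=n\,v(y)$.
\item
Let $a,u\in L^\times$ with $0<\ord a<e$.
If $u(A+A'a)-Ch(a)\approx1$ for some $C\in L$, then $\ord u+m+n\ord a=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be the quotient field of $D$.
By Hensel's lemma $h$ has roots $p_1\approx0$ and $p_2\approx y$ in $K\ps$.
Put $v_i(A+A'p)=\ord(A+A'p_i)$.
Since $p_1-p_2$ is a unit of $K\ps$ and $L\cap K\ps=O$, an element of $B[1/t]$ lies in $B$ if and only if $v_1$ and $v_2$ are nonnegative on it.
Therefore a unit of $B[1/t]$ on which $v_1$ and $v_2$ vanish is a unit of $B$.
The pair $(v_1,v_2)$ takes the value $(1,1)$ on $t$, and the value $(e,0)$ on $p$ because $p_1p_2=\epsilon$.
Hence (1) holds with $m=v_2(\xi)$ and $n=(v_1(\xi)-v_2(\xi))/e$.

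In (2) we have $\xi\in B$ and $\xi^e\in p^{en}B^\times$.
It suffices to apply the homomorphism $B\to D$ given by $t\mapsto0$ and $p\mapsto y$.

In (3), the image of $u\xi$ in $O_a[1/t]$ lies in $1+tO_a$.
By (1), $u^et^{em}a^{en}$ is then a unit of $O_a$.
This element is a unit of $O$ times $t^{e(\ord u+m+n\ord a)}$, so the exponent is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{arith}]
By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, every recursively enumerable set is Diophantine.
Thus there is a finite set $\mathcal D$ of equations of the forms
$$
n_i=1,\qquad n_i+n_{i'}=n_l,\qquad n_in_{i'}=n_l
$$
in unknowns $n_1,\dots,n_s$, such that $b\in W$ if and only if $\mathcal D$ has a solution in positive integers with $n_1=b$.
For each original unknown we add new ones equal to its first $j$ powers.
As $2^j>j$, every solution in rational numbers with denominators at most $j$ is then integral.

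The variables of $F$ are $\epsilon,\epsilon^*$, the $u_i,u_i^*$ for $0\le i\le s$, the $A_i,A_i',C_i$ for $1\le i\le s$, and a new variable $C$ for each occurrence of the abbreviation
$$
[i;a,u]=u(A_i+A_i'a)-C(a^2-ya+\epsilon).
$$
We put $F_0=A_1+yA_1'$.
The other polynomials of $F$ express the following conditions.
\begin{enumerate}[\rm(a)]
\item
$\epsilon\epsilon^*\approx1$, and $u_iu_i^*\approx1$, $u_i\approx0$, $\epsilon(u_i^*)^2\approx0$ for $0\le i\le s$.
\item
For $1\le i\le s$,
$$
C_i\bigl(A_i^2+yA_iA_i'+\epsilon(A_i')^2\bigr)\approx1,\qquad[i;u_0,u_i^*]\approx1,\qquad[i;u_0^2,(u_i^*)^2]\approx1.
$$
\item
For the equations of $\mathcal D$ of the three forms above, respectively,
$$
u_0u_i^*\approx1,\qquad u_iu_{i'}u_l^*\approx1,\qquad[i;u_{i'},u_l^*]\approx1.
$$
\end{enumerate}

Let $(n_i)$ be a solution of $\mathcal D$ in positive integers.
Take $e>2\max n_i$, and set $\epsilon=t^e$, $u_0=t$ and $u_i=t^{n_i}$; the starred variables are the inverses of these.
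Define $A_i,A_i'$ by the division
$$
X^{n_i}=A_i+A_i'X+q_i(X)h(X)\quad\text{in }\Z[y,t][X].
$$
The norm $A_i^2+yA_iA_i'+\epsilon(A_i')^2$ of $p^{n_i}$ is $\epsilon^{n_i}$, so we take $C_i=\epsilon^{-n_i}$.
The choice $C=-uq_i(a)$ gives $[i;a,u]=ua^{n_i}$.
Hence (a)--(c) hold.
Putting $t=0$ and $X=y$ in the division shows $F_0\approx y^{n_1}$.

Conversely, suppose that (a)--(c) hold in $L=D\ls$.
By (a), $\epsilon$ and the $u_i$ are units, and their orders $e$ and $\alpha_i$ satisfy $0<2\alpha_i<e$.
By (b), $\xi_i=A_i+A_i'p$ has invertible norm, so it is a unit of $B[1/t]$.
Let $m_i,n_i$ be the numbers attached to it by Lemma \ref{unit}.
Part (3) of that lemma and (b) give
$$
m_i+n_i\alpha_0=\alpha_i,\qquad m_i+2n_i\alpha_0=2\alpha_i.
$$
Thus $m_i=0$ and $n_i=\alpha_i/\alpha_0>0$.
Now (c) says that $(n_i)$ solves $\mathcal D$; for a product, Lemma \ref{unit}(3) yields $n_i\alpha_{i'}=\alpha_l$.
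By Lemma \ref{unit}(2) each $n_iv(y)$ is an integer, so the $n_i$ are integers, and $n_1\in W$.
If $F_0\approx y^b$, the same part of the lemma gives $b=n_1$.
This proves (1).

For (2), take $j=1$, keep (a)--(c), and replace $F_0$ by $F_0'=[1;2u_0,u_1^*]$.
The solution constructed above gives $F_0'=2^{n_1}$.
Conversely, suppose that (a)--(c) hold over $D=k[\![y]\!]$ and that $F_0'\approx c\in k$.
We have shown that $n_1\in W$, that $\xi_1=\omega p^{n_1}$ with $\omega\in B^\times$, and that $\omega'=u_0^{n_1}u_1^*\in O^\times$.
Pass to the residue field $k$ of $O_{u_0}$ and of $O_{2u_0}$.
The conditions $[1;u_0,u_1^*]\approx1$ and $F_0'\approx c$ become $\bar\omega\bar\omega'=1$ and $2^{n_1}\bar\omega\bar\omega'=c$.
Hence $c=2^{n_1}$.
\end{proof}

Next we turn a system into a matrix problem.
Degrees cannot be lowered by plain substitution, since poles magnify errors; see \cite{BSTW} for a reduction to degree three over a field.
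We need a reduction to bilinear forms.
Let $e_{11}$ denote the matrix unit.

\begin{proposition}\label{bilinear}
For every system $F$ there are $r,n\ge1$ and $\beta_0,\dots,\beta_r\in\Z[y]^{n\times n}$ with the following property.
Put $\gamma_0(c)=e_{11}$, $\gamma_r(c)=ce_{11}$, and $\gamma_i(c)=0$ for $0<i<r$.
For a $\Z[y]$-algebra $S$ which is a domain, and for $c\in S$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $c\in\Sigma_F(S)$.
\item There are $G,H\in\GL_n(S\ls)$ with $G\beta_iH\approx\gamma_i(c)$ for all $i$.
\item There are $G,H\in S\ls^{n\times n}$ with $G\beta_iH\approx\gamma_i(c)$ for all $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=(z_i)$ be the variables of $F$, and write $F_l=\sum_{|\alpha|\le\delta}F_{l\alpha}z^\alpha$ with $\delta\ge1$.
We use two groups of unknowns.
The first consists of $g$, $E$, the $z_i$, and $w_0,\dots,w_q$.
The second consists of $\eta$, $T_0,\dots,T_\delta$, and the $h_\alpha$ with $0<|\alpha|\le\delta$; we also write $h_0=T_\delta$.
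With $e_i$ the $i$th unit vector, consider the conditions
\begin{align}
&gT_0\approx1,\qquad w_0T_0\approx c,\qquad w_lT_0\approx0\quad(l\ge1),\label{b1}\\
&E\eta-gT_0\approx0,\qquad g\eta\approx0,\qquad z_i\eta\approx0,\label{b2}\\
&gT_{i+1}-ET_i\approx0\quad(i<\delta),\qquad gh_{\alpha+e_i}-z_ih_\alpha\approx0\quad(|\alpha|<\delta),\label{b3}\\
&\textstyle g\sum_\alpha F_{l\alpha}h_\alpha-w_lh_0\approx0\quad(0\le l\le q).\label{b4}
\end{align}
Their left-hand sides are bilinear in the two groups.
We claim that they can be solved in $S\ls$ if and only if (a) holds.

Given $z$ as in (a), take $g=1$, $\eta=t^a$ and $E=t^{-a}$ with $a$ large, and put $T_i=E^i$, $h_\alpha=z^\alpha E^\delta$ and $w_l=F_l(z)$.
This is a solution.

Conversely, take any solution.
Since $g$ is a unit, we may divide the first group by $g$ and multiply the second by $g$.
Then $g=1$ and $T_0\approx1$.
We use the multiplicative absolute value $|\cdot|=2^{-\ord}$ on $S\ls$.
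By \eqref{b2}, $|E|>1$ and $|E|>|z_i|$ for all $i$.
By \eqref{b3} and induction,
$$
|T_i|=|E|^i,\qquad|h_\alpha-z^\alpha h_0|<|E|^{|\alpha|}.
$$
So \eqref{b4} gives $|(F_l(z)-w_l)h_0|<|E|^\delta=|h_0|$, that is, $F_l(z)\approx w_l$.
Now \eqref{b1} yields (a), and the claim is proved.

Add unused unknowns so that both groups have the same size $n-1$.
Let $\beta_0',\dots,\beta_r'$ be the matrices of the bilinear forms, where $\beta_0'$ and $\beta'_r$ belong to $gT_0$ and $w_0T_0$.
Put $\beta_i=\sm{0&0\\0&\beta_i'}$.
Looking at the $(1,1)$ entries shows (c) $\Rightarrow$ (a).
If a row $u$ and a column $u'$ solve the bilinear conditions, then for large $a$ we have
$$
\begin{pmatrix}1&u\\0&t^a\end{pmatrix}\beta_i\begin{pmatrix}1&0\\u'&t^a\end{pmatrix}
=\begin{pmatrix}u\beta_i'u'&t^au\beta_i'\\t^a\beta_i'u'&t^{2a}\beta_i'\end{pmatrix}\approx\gamma_i(c).
$$
Thus (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) is trivial.
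\end{proof}

The usual device from the theory of wild matrix problems reduces the number of matrices.

\begin{corollary}\label{three}
For every system $F$ there are $J,P,P_0,P_1\in\Z[y]^{l\times l}$ such that, for $S$ and $c$ as above and $P(c)=P_0+cP_1$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item $c\in\Sigma_F(S)$.
\item There is $U\in\GL_l(S\ls)$ with $UJU^{-1}=J$ and $UPU^{-1}\approx P(c)$.
\item There are $U,V\in S\ls^{l\times l}$ with $UV\approx1$, $UJV\approx J$ and $UPV\approx P(c)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We use $r+1$ blocks of size $2n$.
Let $P$ and $P(c)$ be block diagonal with blocks $\sm{0&\beta_i\\0&0}$ and $\sm{0&\gamma_i(c)\\0&0}$, where $0\le i\le r$.
Let $J$ have identity blocks just above the diagonal and zero blocks elsewhere.
For (a) $\Rightarrow$ (b), take $U=\diag(G,H^{-1},\dots,G,H^{-1})$ with $G,H$ as in Proposition \ref{bilinear}(b).
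The implication (b) $\Rightarrow$ (c) is trivial.

Assume (c).
Replacing $V$ by $V(UV)^{-1}$, we may assume $V=U^{-1}$.
Then
$$
U\,J^iPJ^{r-i}\,U^{-1}\approx J^iP(c)J^{r-i}\qquad(0\le i\le r).
$$
The matrices $J^iPJ^{r-i}$ and $J^iP(c)J^{r-i}$ vanish outside their upper right $n\times n$ corners, which are $\beta_i$ and $\gamma_i(c)$.
So Proposition \ref{bilinear}(c) holds for the upper left corner $G$ of $U$ and the lower right corner $H$ of $U^{-1}$.
\end{proof}

\section{Degenerations of Cohen-Macaulay modules over non-isolated singularities}\label{cm}

Theorem \ref{a} follows by combining Theorem \ref{arith} with the next result.

\begin{theorem}\label{hyp}
Let $R=k[\![x,y,z,w]\!]/(x^2)$.
For every system $F$ there are integers $r,m$ and a Cohen-Macaulay $R$-module $M$, presented by a matrix over $\Z[x,y,z,w]$, such that for $c\in k[\![y]\!]$ the module $M$ degenerates to $N_{r,m}(c)$ if and only if $c\in\Sigma_F(k[\![y]\!])$.
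\end{theorem}

\begin{proof}
Take $\beta_i$ and $\gamma_i(c)$ from Proposition \ref{bilinear}, and put $S=k[\![y,z,w]\!]$.
Let $M$ and $N$ be the modules $S^{2n}$ on which $x$ acts by
$$
\mu=\sum_{i=0}^rz^{r-i}w^i\begin{pmatrix}0&\beta_i\\0&0\end{pmatrix},\qquad
\nu=\sum_{i=0}^rz^{r-i}w^i\begin{pmatrix}0&\gamma_i(c)\\0&0\end{pmatrix}.
$$
The module $M$ is presented by $x-\mu$.
The only nonzero entry of $\nu$ is $z^r+cw^r$, so $N\cong N_{r,m}(c)$ with $m=2n-2$.

If $c\in\Sigma_F(k[\![y]\!])$, take $G,H$ as in Proposition \ref{bilinear}(b).
Then $g=\diag(G,H^{-1})$ satisfies $g\mu g^{-1}\approx\nu$, and $M$ degenerates to $N$ by Corollary \ref{conj}.

Conversely, suppose that $g\mu g^{-1}\approx\nu$ with $g\in\GL_{2n}(S\ls)$.
Put $z=w=0$ in the upper left block of $g$ and in the lower right block of $g^{-1}$, and call the results $G$ and $H$.
Since $\mu$ is homogeneous of degree $r$ in $z,w$, the coefficients of $z^{r-i}w^i$ give $G\beta_iH\approx\gamma_i(c)$.
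Hence $c\in\Sigma_F(k[\![y]\!])$.
\end{proof}

\begin{remark}\label{re}
Let $k$ be algebraically closed, and let $M$ be given by a square-zero matrix $\mu$ over $\Z[y,z,w]$.
Then the set of $b$ such that $M$ degenerates to $N_{r,m}(y^b)$ is recursively enumerable.
Indeed, let $\nu_b$ be the matrix representation of the latter module.
By Corollary \ref{conj} and truncation, the condition is that $gh\approx1$ and $g\mu h\approx\nu_b$ for some square matrices $g,h$ over $S[t,t^{-1}]$.
Once the exponents of $t$ are bounded, this is a finite set of equations over $\Z[y,z,w]$ with unknowns in $S$.
By Artin approximation \cite{A69}, it is solvable in $S$ if and only if it is solvable on a standard \'etale neighborhood of the origin.
Once the degrees of such a neighborhood and solution are bounded as well, their existence is decided by elimination over $k$.
\end{remark}

Over a general ring we replace the monomials $z^{r-i}w^i$ by extension classes.
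The use of the Artin-Rees lemma to lift homomorphisms in Step 4 below goes back to Guralnick \cite{G85}.

\begin{proof}[Proof of Theorem \ref{b}(1)]
Let $R$ be the ring and $k$ its residue field.
Let $S$ be a formal power series ring over $k$ which is a Noether normalization of $R$.

{\em Step 1. Extension classes.}
Choose a prime $\q$ of $R$ such that $R_\q$ is not regular and $\dim R/\q\ge3$.
Let $X_1$ be a high syzygy of $R/\q$, and put $X=X_1\oplus\Omega X_1$.
Then $X$ is Cohen-Macaulay, and $\Ext_R^1(X,X)_\q\ne0$ because $(X_1)_\q$ is not free.

Put $\mathcal H=\End_S(X)$ and $\mathcal C=\Hom_S(R,\mathcal H)$, and let $\rho\in\mathcal C$ be the action of $R$.
Define $\partial:\mathcal H\to\mathcal C$ by $\partial a=\rho a-a\rho$.
Its kernel is $\Gamma=\End_R(X)$, and it is a map of $\Gamma$-bimodules.
As $X$ is $S$-free, $\E=\Ext^1_R(X,X)$ is the sub-bimodule of $\overline{\mathcal C}=\mathcal C/\partial\mathcal H$ formed by the classes of derivations.

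The $S$-module $\E$ has dimension at least three.
So there is a prime $\p$ of $S$ with $\dim S/\p=1$ and $\dim\E_\p\ge2$.
Fix a nonunit $y\in S\setminus\p$.
By the Artin-Rees lemma there is $c\ge0$ such that for all $i\ge c$
\begin{equation}\label{ar}
\partial\mathcal H\cap\p^i\mathcal C\subseteq\partial(\p^{i-c}\mathcal H),\qquad
\E\cap\p^i\overline{\mathcal C}\subseteq\p^{i-c}\E.
\end{equation}

{\em Step 2. Coordinates on $\p^d\E$.}
The quotient field $\kappa$ of $S/\p$ and its finite extensions are Laurent series fields over $k$.
Their Brauer groups vanish \cite[Chapter X, \S7]{Se}, so every finite dimensional division algebra over $\kappa$ is commutative.
Put $\Gamma_\kappa=\Gamma\otimes_S\kappa$ and $\Lambda=\Gamma_\kappa\otimes_\kappa\Gamma_\kappa^{\rm op}$.
The simple factors of $\Gamma_\kappa$ modulo its radical are matrix algebras over fields.
Hence each simple $\Lambda$-module has the form $U=K^{a\times a'}$, where $K$ is a finite extension of $\kappa$ and $\Gamma$ acts on the two sides through $S$-algebra maps $\pi:\Gamma\to K^{a\times a}$ and $\pi':\Gamma\to K^{a'\times a'}$.

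The integral closure $D$ of $S/\p$ in $K$ is a discrete valuation ring.
Since $\Gamma$ is finite over $S$, it stabilizes $D$-lattices in $K^a$ and $K^{a'}$.
After changing bases we may therefore assume that $\pi$ and $\pi'$ take their values in matrices over $D$.
There are only finitely many $U$; let $j$ be the largest valuation of $y$ in the corresponding rings $D$.
Take $F$ from Theorem \ref{arith}(1) for $W$ and $j$, and then $\beta_i,\gamma_i$ $(0\le i\le r)$ from Proposition \ref{bilinear}.

Since $\dim\E_\p\ge2$, the length of the $\Lambda$-module $(\p^d\E/\p^{d+1}\E)_\p$ tends to infinity with $d$, and so does the length of its top.
Fix $d>2c$ and a simple module $U$ such that it maps onto $U^{r+1}$.
Clearing denominators and rescaling, we obtain elements $\xi_0,\dots,\xi_r\in\p^d\E$ and bimodule maps $\lambda_0,\dots,\lambda_r:\p^d\E\to U$ with
$$
\lambda_i(\p^{d+1}\E)=0,\qquad\lambda_i(\xi_i)=e_{11},\qquad\lambda_i(\xi_{i'})=0\quad(i\ne i').
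$$
Represent $\xi_i$ by a derivation $\delta_i\in\p^d\mathcal C$.

{\em Step 3. The modules.}
We write $\rho$ also for the diagonal action on $X^{2n}$.
Let $M$ and $N_b$ be the $S$-module $X^{2n}$ with the actions $\mu=\rho+\mu'$ and $\nu=\rho+\nu'$, where
$$
\mu'=\sum_i\begin{pmatrix}0&\beta_i\\0&0\end{pmatrix}\otimes\delta_i,\qquad
\nu'=\sum_i\begin{pmatrix}0&\gamma_i(y^b)\\0&0\end{pmatrix}\otimes\delta_i.
$$
These are Cohen-Macaulay $R$-modules.
If $a_1,\dots,a_s$ generate $R$ over $S$, then $N_b$ is presented by the block row $(a_i-\nu(a_i))_i$, which has the form $\Psi_0+y^b\Psi_1$.
If $b\in W$, Proposition \ref{bilinear} supplies invertible matrices $G,H$ over $\Z[y]\ls$, and conjugation by $\diag(G,H^{-1})\otimes1_X$ shows that $M$ degenerates to $N_b$.

{\em Step 4. The converse.}
Suppose that $M$ degenerates to $N_b$, and take $g$ with $\theta:=g\mu g^{-1}\approx\nu$.
We view $g$ as a $2n\times2n$ matrix over $\mathcal H\ls$.
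Modulo $\p^d$ we have $\mu\equiv\rho\equiv\nu$, so $\theta$ defines a family from $X^{2n}/\p^dX^{2n}$ to itself.
By Lemma \ref{family}(2) there is a matrix $u\approx1$ with $\theta u\equiv u\rho$ modulo $\p^d$.
Replacing $g$ by $u^{-1}g$, we may assume that $\theta=\rho+\theta'$ with $\theta'\equiv0$ modulo $\p^d$ and $\theta'\approx\nu'$.

The equality $g\mu=\theta g$ now reads
\begin{equation}\label{dg}
\partial g=g\mu'-\theta'g.
\end{equation}
So all coefficients of $\partial g$ lie in $\p^d\mathcal C$, and the same holds for $\partial(g^{-1})$.
By \eqref{ar} there are matrices $g_0,h_0$ over $\Gamma\ls$ with $g_0\equiv g$ and $h_0\equiv g^{-1}$ modulo $\p^{d-c}$.
Multiplying \eqref{dg} by $h_0$ on the right gives
$$
\partial(gh_0)\equiv g_0\mu'h_0-\theta'\pmod{\p^{2d-c}}.
$$
Pass to classes in $\overline{\mathcal C}$, denoted by brackets.
The coefficients of the nonpositive powers of $t$ in $g_0[\mu']h_0-[\nu']$ lie in
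$$
\E\cap\p^{2d-c}\overline{\mathcal C}\subseteq\p^{2d-2c}\E\subseteq\p^{d+1}\E.
$$
Apply $\lambda_i$ to every entry, followed by the $(1,1)$ coordinate of $U$.
We have $(\pi(f)e_{11}\pi'(f'))_{11}=\pi(f)_{11}\pi'(f')_{11}$ for $f,f'\in\Gamma$.
Thus
$$
G'\begin{pmatrix}0&\beta_i\\0&0\end{pmatrix}H'\approx\begin{pmatrix}0&\gamma_i(y^b)\\0&0\end{pmatrix}\qquad(0\le i\le r),
$$
where the matrices $G',H'$ over $D\ls$ are obtained by applying $\pi(-)_{11}$ to the entries of $g_0$ and $\pi'(-)_{11}$ to those of $h_0$.
The upper right blocks give condition (c) of Proposition \ref{bilinear}.
Hence $y^b\in\Sigma_F(D)$, and $b\in W$.
\end{proof}

\section{Construction of degenerations over commutative rings}\label{construction}

In this section we work with presentations, and the ring need not contain a field.

\begin{theorem}\label{prime}
Let $\p$ be a nonmaximal prime ideal of a noetherian ring $R$, and assume that some ideal of $R_\p$ needs at least three generators.
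Then the finitely generated $R$-modules whose only associated prime is $\p$ form a universal class.
\end{theorem}

\begin{proof}
Put $S=R/\p$, and let $\kappa$ be its quotient field.
Choose a prime $\q\supsetneq\p$, an element $y\in\q\setminus\p$, and a discrete valuation ring $D\subseteq\kappa$ dominating $S_\q$.
Take $F$ from Theorem \ref{arith}(1), with $j$ the valuation of $y$, and take $J,P,P(c)$ from Corollary \ref{three}.

Let $\mathfrak b$ be the given ideal of $R_\p$.
By the Artin-Rees lemma, for large $e$ the space $\mathfrak b/\p\mathfrak b$ embeds in the artinian local ring $A=R_\p/(\p\mathfrak b+\p^eR_\p)$.
So the socle of $A$ contains a three-dimensional $\kappa$-subspace $V$.
Let $\overline R$ be the image of $R$ in $A$.
The $S$-module $\overline R\cap V$ is finitely generated, so it lies in
$$
I=Sx_0\oplus Sx_1\oplus Sx_2
$$
for some basis $x_0,x_1,x_2$ of $V$.
Then $R'=\overline R+I$ is a subring of $A$, finite over $R$, and $I=R'\cap V$ is an ideal of $R'$.
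The ring $R'$ acts on $I$ through the natural map $\pi:R'\to S\subseteq D$, which kills $I$.

For an $l\times l$ matrix $C$ over $\Z[y]$, let $L(C)$ be the cokernel of $x_0+x_1J+x_2C$ on $(R')^l$.
This matrix induces a split injection $S^l\to I^l=S^{3l}$ with cokernel $S^{2l}$.
Hence there are exact sequences
\begin{gather*}
0\to S^l\to(R')^l\to L(C)\to0,\\
0\to S^{2l}\to L(C)\to(R'/I)^l\to0.
\end{gather*}
Since $R'/I\subseteq A/V$, the only associated prime of the $R$-module $L(C)$ is $\p$.
Put $M=L(P)$ and $N_b=L(P(y^b))$.
Choosing a presentation of $R'$ over $R$, we see that $N_b$ has a presentation matrix of the form $\Psi_0+y^b\Psi_1$ over $R$.

Let $b\in W$, and take $U$ over $\Z[y]\ls$ as in Corollary \ref{three}(b).
The map
$$
x_0+x_1J+x_2UPU^{-1}:S\ps^l\to R'\ps^l
$$
is injective modulo $t$.
After inverting $t$ it is conjugate to $x_0+x_1J+x_2P$.
So its cokernel is a family from $M$ to $N_b$.

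Conversely, let $Q\subseteq M\ls$ be a family from $M$ to $N_b$ over $R$.
There is $s\in R\setminus\p$ with $sR'\subseteq\overline R$, and $s$ is regular on $N_b$.
As $sR'Q\subseteq Q$, Remark \ref{reg}(2) gives $R'Q\subseteq Q$.
The regularity of $s$ also shows that the isomorphism $Q/tQ\cong N_b$ is $R'$-linear.
Thus $M$ degenerates to $N_b$ over $R'$.
Apply Proposition \ref{lead} to the three coordinate maps $I\to S\subseteq D$.
We obtain condition (c) of Corollary \ref{three} over $D$, with $c=y^b$.
Hence $b\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{b}(2),(3)]
In (2), the total quotient ring is the product of the localizations at the minimal primes.
So one of these primes satisfies the hypothesis of Theorem \ref{prime}, and the modules obtained are Cohen-Macaulay.
In (3), take a nonmaximal prime $\p$ of height at least two.
The number of generators of $\p^eR_\p$ is unbounded, so Theorem \ref{prime} applies again.
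\end{proof}

\begin{example}\label{surface}
Let $T=k[\![x,y,z]\!]$, and let $f,g\in(x,z)^3$ be nonzero.
Then the Cohen-Macaulay modules over $R=T/(fg)$ are universal.
To see this, take $F$ with $j=1$ and the matrices of Corollary \ref{three}, and put
$$
\Phi(C)=\begin{pmatrix}f&x^2+xzJ+z^2C\\0&g\end{pmatrix}.
$$
Its cokernel over $T$ is an extension of $(T/g)^l$ by $(T/f)^l$, hence a Cohen-Macaulay $R$-module.
Let $M=\Coker\Phi(P)$ and $N_b=\Coker\Phi(P(y^b))$.
A family from $M$ to $N_b$ over $T$ lies in $M\ls$, so it is a family over $R$.
If $b\in W$, then $\Coker\Phi(UPU^{-1})$ is such a family by Remark \ref{reg}(1).
For the converse, apply Proposition \ref{lead} to the maps $(x,z)^2\to k[\![y]\!]$ taking the coefficients of $x^2$, $xz$ and $z^2$.
The upper right blocks give Corollary \ref{three}(c).
\end{example}

\section{Degenerations over reduced curve singularities}\label{reduced}

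Let $k$ be an algebraically closed field, and let $(R,\m)$ be a reduced complete local $k$-algebra of dimension one with residue field $k$.
Write $\widetilde R=\prod_ik[\![\tau_i]\!]$ for its normalization.
Choose $f=(\tau_i^{c_i})_i$, with all $c_i\ge1$, such that $\cc=f\widetilde R$ is contained in $R$.
As in the classical theory of artinian pairs \cite[Chapter 3]{LW}, we describe modules by subspaces modulo $\cc$.

For a Cohen-Macaulay $R$-module $M$, put $\widetilde M=\widetilde RM\cong\prod_ik[\![\tau_i]\!]^{r_i}$.
Then $\cc\widetilde M\subseteq M\subseteq\widetilde M$.
The algebraic group
$$
\mathbf G=\Bigl\{(g_i)\in\prod_i\GL_{r_i}\bigl(k[\tau_i]/(\tau_i^{c_i})\bigr)\Bigm|\det g_i\in k^\times\text{ for all }i\Bigr\}
$$
acts on the finite dimensional space $\widetilde M/\cc\widetilde M$, and hence on its Grassmannians.

\begin{theorem}\label{curve}
A Cohen-Macaulay $R$-module $N$ is a degeneration of $M$ if and only if it is isomorphic to a module $N'$ with $\cc\widetilde M\subseteq N'\subseteq\widetilde M$ such that $N'/\cc\widetilde M$ lies in the closure of the $\mathbf G$-orbit of $M/\cc\widetilde M$.
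\end{theorem}

\begin{proof}
Let $g$ be an $\widetilde R\ls$-linear automorphism of $\widetilde M\ls$ whose reduction $\bar g$ modulo $\cc$ lies in $\mathbf G(k\ls)$.
Put
$$
Q_g=g\bigl(M\ls\bigr)\cap\widetilde M\ps.
$$
This module contains $\cc\widetilde M\ps$, and $\widetilde M\ps/Q_g$ has no $t$-torsion.
So $Q_g/tQ_g$ embeds in $\widetilde M$.
Its image $N'$ is the preimage of the limit of $\bar g(M/\cc\widetilde M)$ at $t=0$, and $Q_g$ is a family from $M$ to $N'$.

The points of the orbit closure are exactly the limits obtained from elements of $\mathbf G(k\ls)$.
Each component of such an element is a product of elementary matrices and a diagonal matrix over $k\ls$, because $k\ls[\tau_i]/(\tau_i^{c_i})$ is local.
Hence every such element lifts to some $g$.
This proves the `if' part.

For the converse it suffices to show that every family $Q\subseteq M\ls$ from $M$ to $N$ is isomorphic to some $Q_g$.
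Put
$$
\widetilde Q=\{m\in\widetilde M\ls\mid\cc m\subseteq Q\}.
$$
This is an $\widetilde R\ps$-module with $\widetilde Q[1/t]=\widetilde M\ls$, and it is finitely generated because $f\widetilde Q\subseteq Q$.
By Remark \ref{reg}(2), $f$ is regular on $M\ls/Q$.
Hence $\widetilde Q\cap M\ls=Q$.

Moreover, $f$ is regular on $\widetilde Q/t\widetilde Q$.
Indeed, if $fm\in t\widetilde Q$, then $f\cc(m/t)\subseteq Q$; as $\cc(m/t)\subseteq M\ls$, this forces $m/t\in\widetilde Q$.
It follows that the $i$th component of $\widetilde Q$ is free of rank $r_i$ over $k[\![\tau_i,t]\!]$.
So $g\widetilde Q=\widetilde M\ps$ for some automorphism $g=(g_i)$ of $\widetilde M\ls$.
Each $\det g_i$ is a power of $t$ times a unit of $k[\![\tau_i,t]\!]$.
Multiplying $g$ on the left by a diagonal automorphism of $\widetilde M\ps$, we may remove these units.
Then $\bar g\in\mathbf G(k\ls)$ and $gQ=Q_g$.
\end{proof}

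\begin{remark}\label{effective}
The criterion is effective.
We may assume that $M$ and $N$ have the same rank on each branch.
Then $N'\cong N$ if and only if some $\widetilde R$-linear map $\widetilde N\to\widetilde M$ sends $N$ onto $N'$.
Since $\cc^2\widetilde M\subseteq\m N'$, Nakayama's lemma allows us to test this modulo $\cc^2$.
Thus degeneration is a first order statement about $k$ whose coefficients are the finitely many coordinates of $M/\cc^2\widetilde M$ and $N/\cc^2\widetilde N$.
Elimination of quantifiers decides it, which completes the proof of Theorem \ref{c}.
\end{remark}

\begin{remark}
(1) If $R$ is a domain and $M$ has rank one, then $\mathbf G=k^\times$ acts trivially on the Grassmannian.
So $M$ has no proper Cohen-Macaulay degeneration.
For $M=R$ this was observed in \cite[Section 3]{Y11}.\\
(2) Our results do not say whether degeneration of Cohen-Macaulay modules is decidable over nonreduced plane curve singularities such as $k[\![x,y]\!]/(x^3)$, or over isolated singularities of dimension at least two.
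\end{remark}

\end{document}
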